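\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\disc}{disc}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\title[Wall-crossing in arbitrary degree]{Wall-Crossing and Singularities of $\alpha$-stable Pairs on $\PP^2$ in Arbitrary Degree}
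\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Chung described the wall-crossing of the moduli spaces $\bM^\alpha(d,1)$ of $\alpha$-stable pairs on $\PP^2$ for $d=4,5$. We treat all degrees. The spaces are irreducible and normal, each wall-crossing is a flip given by a blow-up and a blow-down, and the last space is the blow-up of the moduli space of stable sheaves along its Brill-Noether locus. This last space is always terminal, and it is smooth exactly when $d\le 12$. At the other end, the relative Hilbert scheme of $n$ points on plane curves of degree $d\ge3$ has rational singularities exactly when $n<3d$. It follows that the whole sequence consists of terminal varieties exactly when $d\le 8$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Results}
An effective divisor on a smooth plane curve is both a finite subscheme of the plane and a line bundle with a section. The first description leads to the relative Hilbert scheme of points, and the second to Simpson's moduli space of sheaves. The moduli spaces of $\alpha$-stable pairs interpolate between these two spaces. This paper concerns the birational geometry of that interpolation.

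We work over $\CC$. A \emph{pair} $(s,F)$ consists of a pure sheaf $F$ on $\PP^2$ with Hilbert polynomial $dm+\chi$ and a nonzero section $s$. We call $d$ the degree of $F$. For a rational number $\alpha>0$, put
\[
g=\frac{(d-1)(d-2)}2,\qquad n=\chi+g-1,\qquad \tau=\frac{\chi+\alpha}{d}.
\]
The pair is \emph{$\alpha$-semistable} if the subsheaves $F'\subset F$ satisfy
\begin{align}
\chi(F')&\le\tau\deg F' &&\text{always},\label{sub}\\
\chi(F/F')&\ge\tau\deg (F/F') &&\text{if } s\in H^0(F').\label{quot}
\end{align}
Le Potier \cite{LP1} constructed projective moduli spaces $\bM^\alpha(d,\chi)$ of such pairs. They change only at the finitely many \emph{walls}, the values of $\alpha$ which admit strictly semistable pairs.

For large $\alpha$, the space $\bM^\infty(d,\chi)$ is the relative Hilbert scheme $\bB(d,n)$ of $n$ points on curves of degree $d$, and it is irreducible and normal (\cite[\S4.4]{He}, \cite[Proposition B.8]{PT}). For small $\alpha$, forgetting the section gives a morphism $\xi:\bM^{0^+}(d,\chi)\to\bM(d,\chi)$ to the moduli space of semistable sheaves.

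Choi and Chung \cite{CC} asked for a comparison of $\bM^\alpha(d,1)$ and $\bM(d,1)$ by birational morphisms. For $d=4,5$ they proved that each wall-crossing is a smooth blow-up followed by a smooth blow-down, and that $\xi$ is a divisorial contraction \cite[Theorem 1.3]{CC}. Their method uses smoothness, which fails for $\bM^\infty(d,1)$ once $d\ge6$.

The method was carried over to curves of low genus on del Pezzo surfaces in \cite{CGKT}. The Betti numbers of $\bM(d,1)$ were later obtained from Bridgeland stability, in \cite{CC2} for $d=6$ and in \cite{Bo} for all $d$. Toda \cite{To} showed that wall-crossings of stable pairs on Calabi-Yau threefolds are d-critical flips, and Zhao \cite{Zh} used wall-crossing to prove the GV/PT correspondence for local $\PP^2$. A d-critical flip is a virtual notion, and need not be a birational map. We prove that on $\PP^2$ one has actual flips in every degree.

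\begin{theo}[Theorems \ref{normal}, \ref{flip} and \ref{forget}]\label{main1}
Let $d\ge3$ and $n\ge0$.
\begin{enumerate}
\item Every $\bM^\alpha(d,\chi)$ is irreducible and normal of dimension $d^2+\chi$. If $\alpha$ is not a wall, it is a local complete intersection.
\item Crossing a wall downwards is a flip if $\tau>0$, a flop if $\tau=0$, and an inverse flip if $\tau<0$. It is a blow-up followed by a blow-down, with centers supported on the flipping loci.
\item For $d\ge4$, the morphism $\xi:\bM^{0^+}(d,1)\to\bM(d,1)$ is the blow-up of the reduced Brill-Noether locus $W=\{h^0\ge2\}$, and its exceptional divisor is irreducible. The locus $W$ is normal with rational singularities, and it is birational to $\bM^{0^+}(d,-1)$.
\end{enumerate}
\end{theo}

The second theorem describes what takes the place of smoothness.

\begin{theo}[Theorems \ref{small}, \ref{large} and \ref{twelve}]\label{main2}
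Let $d\ge3$ and $n\ge0$.
\begin{enumerate}
\item If $\alpha$ is not a wall and $0<\tau<4$, then $\bM^\alpha(d,\chi)$ has terminal singularities. This applies to $\bM^{0^+}(d,1)$ for every $d$.
\item $\bB(d,n)$ has rational singularities if and only if $n<3d$. It is terminal if $n\le 3d-3$, and it is not log canonical if $n>3d$.
\item $\bM^{0^+}(d,1)$ is smooth if and only if $d\le12$.
\end{enumerate}
\end{theo}

When $\chi=1$ we have $n=g$ and $\tau>0$. Now $g\le 3d-3$ for $d\le8$, while $g>3d$ for $d\ge9$. Since flips preserve terminal singularities, we obtain the following.

\begin{coro}
For every $d\ge4$, the sequence
\[
\bM^\infty(d,1)\dashrightarrow\cdots\dashrightarrow\bM^{0^+}(d,1)\longrightarrow\bM(d,1)
\]
consists of flips followed by one divisorial contraction. If $d\le8$, all its terms are terminal. If $d\ge9$, its first term is not log canonical.
\end{coro}

Theorem \ref{main1} rests on a dimension estimate for pairs on a non-reduced curve, which we derive from Yuan's estimate for sheaves \cite{Yu}. After that, part (2) is an application of variation of GIT in the manner of Thaddeus \cite{Th}.

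For Theorem \ref{main2}(1), we compare a degenerating pair with a semistable model of its support. This was suggested by Alexeev's work on theta divisors of nodal curves \cite{Al}. The bound $4$ comes from determinantal representations of plane curves. For part (2), we reduce to a linear system of hyperelliptic curves and estimate an integral. Part (3) is an analysis of the obstruction space.

\subsection{Outline of the Paper}
Known facts are collected in \S2. In \S3 we prove normality and construct the flips. The singularities for small and for large $\alpha$ are studied in \S4 and \S5. The forgetful morphism is the subject of \S6.

\subsection{Further Works}
For $d\ge9$, our results show that there is a wall $\alpha_d\ge 4d-1$ such that a chamber gives a terminal $\bM^\alpha(d,1)$ exactly when it lies below $\alpha_d$. We do not determine $\alpha_d$. We also do not know whether the centers in Theorem \ref{main1}(2) can be taken reduced.

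\section{Preliminaries}
From now on $d\ge3$ and $n\ge0$, except in Proposition \ref{integrable}. Let $P=|\cO(d)|$, so that $\dim P+g-1=d^2$. The support of a sheaf means its Fitting support, and $\pi$ denotes the support morphism to $P$. The curves which split into curves of degrees $d_1$ and $d_2$ have codimension $d_1d_2$ in $P$. For a family of sheaves $F$ we write $\lambda(F)=\det R\Gamma(F)$.

\subsection{Deformations of Pairs}
Let $\fM^\alpha$ be the stack of $\alpha$-semistable pairs, where isomorphisms preserve $s$. By the construction in \cite{LP1}, it has the form $[U/GL]$, and $\bM^\alpha(d,\chi)$ is the good quotient of $U$.

The stack of sheaves has expected dimension $-\chi(F,F)=d^2$. Its Quot scheme charts are cut out in smooth spaces by $\dim\Ext^2(F,F)$ equations \cite[\S2.2]{HL}. If a complex of vector bundles $K^0\to K^1$ computes $R\Gamma(F)$, the pairs are cut out in the total space of $K^0$ by a section of $K^1$. This gives the following standard statement.

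\begin{prop}\label{def}
Each component of $\fM^\alpha$ has dimension at least $d^2+\chi$. If equality always holds, then $\fM^\alpha$ is a local complete intersection. If $\Hom(F,F(-3))=0$, then $\fM^\alpha$ is smooth of dimension $d^2+\chi$ at $(s,F)$ if and only if $s^*:\Ext^1(F,F)\to H^1(F)$ is surjective.
\end{prop}

\begin{coro}\label{reduced}
If the support $C$ is reduced and $s$ generates $F$ generically, then $\fM^\alpha$ is smooth of dimension $d^2+\chi$ at $(s,F)$.
\end{coro}
\begin{proof}
The sheaf $\cEnd F$ lies in the structure sheaf of the normalization of $C$, so $\Hom(F,F(-3))=0$. The composite $H^1(\cO_C)\to\Ext^1(F,F)\to H^1(F)$ is surjective, because $s$ has finite cokernel.
\end{proof}

\subsection{Sheaves on a Fixed Curve}
\begin{prop}\label{yuan}
Let $C\in P$.
\begin{enumerate}
\item The stack of pure sheaves with support $C$ has dimension at most $g-1$.
\item If $C$ is integral, then $\Hilb^n(C)$ and the compactified Jacobian of $C$ are irreducible, of dimensions $n$ and $g$.
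\end{enumerate}
\end{prop}
Part (1) is \cite[Theorem 1.2]{Yu} together with the proof of \cite[Corollary 1.3]{Yu}, which does not use semistability. Part (2) is proved in \cite{AIK}.

\subsection{Discrepancies}
We follow \cite{KM} for singularities. For Gorenstein varieties, canonical and rational singularities are the same \cite[Corollary 5.24]{KM}. A \emph{flip} is a diagram $X^+\to X^0\leftarrow X^-$ of small projective contractions of normal varieties in which $-K_{X^+}$ and $K_{X^-}$ are relatively ample. In a \emph{flop} they are relatively trivial. Neither operation decreases discrepancies \cite[Lemma 3.38]{KM}.

A \emph{valuation ring over} a variety $X$ will mean the local ring $R$ of a smooth variety $Y$ at a prime divisor $E$, with a dominant morphism $\operatorname{Spec}R\to X$ such that $K=\CC(Y)$ is finite over $\CC(X)$. Let $t$ be a uniformizer and let $\Omega_R$ be the stalk of $\omega_Y(E)$. For two lattices in a one-dimensional $K$-vector space, write $[L:L']=k$ if $L'=t^kL$. For $X$ normal and Gorenstein, put
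\[
A_X(R)=[\Omega_R:\omega_X\otimes R].
\]
The formation of $\Omega_R$ commutes with finite extensions. So if $R$ has ramification index $e$ over the induced valuation $v$ of $\CC(X)$, then $A_X(R)/e$ is the log discrepancy of $v$, which is an integer. Thus $X$ is canonical if and only if $A_X(R)>0$ for all $R$. It is terminal if and only if $A_X(R)>e$ whenever the center lies in the singular locus.

\section{Wall-Crossing in Arbitrary Degree}
\subsection{Irreducibility and Normality}
For a pair $(s,F)$, let $F^s\subset F$ be the saturation of the image of the map $\cEnd F\to F$, $\varphi\mapsto\varphi(s)$.

\begin{lemm}\label{dim}
Fix $C\in P$ and an integer $\chi'$. In the stack of pairs, those with support $C$ and $\chi(F^s)=\chi'$ form a locus of dimension at most $g-1+\chi'$.
\end{lemm}
\begin{proof}
At the generic point of a component $\{z=0\}$ of $C_{\rm red}$, write $F=\bigoplus\cO/z^{b_i}$. A submodule which is stable under all endomorphisms is compatible with this decomposition, and so has the form $\sum z^{a_i}\ker(z^{b_i})$ with $a_i\le b_i\le d$. A choice of such exponents for each component defines a saturated subsheaf $r(F)$ of every pure sheaf $F$ with support $C$. There are finitely many such rules $r$, and $F^s=r(F)$ for one of them.

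After stratifying, we may therefore consider a family $(s_\sigma,F_\sigma)$ over a smooth affine variety $S$ with the following properties. We have $F_\sigma^{s_\sigma}=r(F_\sigma)$ for a single rule $r$, these subsheaves form a family with flat quotient, and $\cEnd F$ and its cohomology commute with base change.

Cover $C$ by two affine open sets. On their intersection, choose endomorphisms $\varphi_1,\dots,\varphi_k$ of the family which span $H^1(\cEnd F_\sigma)$ for all $\sigma$. Regluing by $\exp(\sum\epsilon_i\varphi_i)$ gives a holomorphic family $F_{\sigma,\epsilon}$ over $T=S\times\CC^k$. Its members are algebraic by GAGA and locally isomorphic to $F_\sigma$. Hence they have support $C$, and the subsheaves $r(F_{\sigma,\epsilon})$ form a flat family. Let
\[
T'=\{(\sigma,\epsilon,s') : s'\in H^0(r(F_{\sigma,\epsilon}))\}.
\]
At $(\sigma,0,s_\sigma)$, the obstruction to extending the section in the $\epsilon$-directions is given by the map $H^1(\cEnd F_\sigma)\to H^1(F_\sigma^{s_\sigma})$. This map is surjective, since the map of sheaves has finite cokernel. So $T'$ is smooth of dimension $\dim T+\chi'$ along $S$.

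By Proposition \ref{yuan}(1), the fibers of the map from $T$ to the stack of sheaves have dimension at least $\dim T-(g-1)$ at every point. Isomorphisms preserve $r(F)$. Hence a nonempty fiber of the map from $T'$ to the stack of pairs, say over $(s',F)$, is isomorphic to the fiber of $T$ over $F$. It follows that a neighborhood of $S$ in $T'$ has image of dimension at most $g-1+\chi'$.
\end{proof}

\begin{theo}\label{normal}
The stack $\fM^\alpha$ is an irreducible normal local complete intersection of dimension $d^2+\chi$. The pairs with non-integral support have codimension at least two. Consequently Theorem \ref{main1}(1) holds.
\end{theo}
\begin{proof}
Consider semistable pairs with non-integral support. By Lemma \ref{dim}, those with $F^s=F$ have dimension at most $d^2+\chi-(d-1)$.

Suppose instead that $F^s$ and $F/F^s$ have positive degrees $d_1$ and $d_2$. The support then splits accordingly, and Lemma \ref{dim} bounds the dimension by
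\[
d^2+\chi-\bigl(d_1d_2+\chi(F/F^s)\bigr).
\]
The section generates the structure sheaf of a curve of some degree $a\le d_1$. Applied to this subsheaf, \eqref{quot} reads $a(3-a)/2+\alpha\le\tau a$. Hence $\tau>(3-d_1)/2$. Applying \eqref{quot} to $F^s$, we get
\[
d_1d_2+\chi(F/F^s)\ge d_2(d_1+\tau)>d_2(d_1+3)/2\ge2.
\]
So the pairs with non-integral support have dimension at most $d^2+\chi-2$. By Proposition \ref{def}, they contain no component of $\fM^\alpha$.

A pair with integral support is stable for every $\alpha$. These pairs form the relative Hilbert scheme over the integral curves, which is smooth and irreducible by Corollary \ref{reduced} and Proposition \ref{yuan}(2). Thus $\fM^\alpha$ is an irreducible local complete intersection which is regular in codimension one, and so it is normal. Normality passes to the good quotient. If $\alpha$ is not a wall, then $\fM^\alpha=\bM^\alpha(d,\chi)$.
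\end{proof}

Let $\alpha$ be in a chamber and put $M=\bM^\alpha(d,\chi)$. Consider the open set where the support $C$ is integral and the zero scheme $Z$ of $s$ lies in the smooth locus of $C$. Its complement has codimension at least two, by Theorem \ref{normal} and Proposition \ref{yuan}(2). On this set $\pi$ is smooth, with relative tangent space $H^0(\cO_Z(Z))=H^0(F/\cO_C)$. Taking determinants gives an isomorphism
\begin{equation}\label{can}
\omega_M\cong\pi^*\bigl(\omega_P\otimes\lambda(\cO_C)\bigr)\otimes\lambda(F)^{-1},
\end{equation}
which extends to all of $M$ by normality.

\subsection{The Flip Diagrams}
Fix a wall $\alpha$, with slope $\tau$. Write $M^0=\bM^\alpha(d,\chi)$. Let $M^+$ and $M^-$ be the moduli spaces just above and just below the wall, and let $p_\pm:M^\pm\to M^0$ be the natural morphisms. The \emph{flipping loci} are the preimages of the strictly semistable locus. Put $\eta=\lambda(F(1))\otimes\lambda(F)^{-1}$.

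\begin{theo}\label{flip}
The morphisms $p_\pm$ are small contractions whose exceptional loci are the flipping loci. The line bundle $\eta^{\pm1}$ is $p_\pm$-ample, and $K_{M^\pm}+\tau\eta$ is $\mathbb Q$-linearly trivial over $M^0$. The closure of the graph of $M^+\dashrightarrow M^-$ is a blow-up of each of $M^\pm$, along an ideal whose zero set is the flipping locus.
\end{theo}
\begin{proof}
The morphisms $p_\pm$ are isomorphisms over the integral curves. So they are small by Theorem \ref{normal}.

An $\alpha$-semistable pair lies in $M^+$ exactly when it has no quotient of slope $\tau$ killing $s$. It lies in $M^-$ exactly when it has no subsheaf of slope $\tau$. Over an affine open subset of $M^0$, the stack $\fM^\alpha$ is the quotient of an affine scheme by $GL$. We apply the relative Hilbert-Mumford criterion \cite{GHH} to $\eta$ on this scheme.

A one-parameter subgroup which has a limit corresponds to a filtration $F^{\ge i}$ with $s\in H^0(F^{\ge0})$ whose graded pair is $\alpha$-semistable. Its graded pieces $\mathrm{gr}^i$ with $i\neq0$ have slope $\tau$. Conversely, each subsheaf or quotient as above gives such a filtration with two steps. The Mumford weight of $\eta$ is
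\[
\sum_i i\deg\mathrm{gr}^i=\sum_{i>0}\deg F^{\ge i}-\sum_{i\le0}\deg(F/F^{\ge i}).
\]
All weights are nonnegative exactly on $M^+$, and all are nonpositive exactly on $M^-$. Writing $q:\fM^\alpha\to M^0$, we conclude that
\[
M^\pm=\operatorname{Proj}_{M^0}\bigoplus_{k\ge0}q_*\eta^{\pm k}.
\]
This proves the ampleness.

A polystable pair $(s,F_0)\oplus\bigoplus G_i\otimes V_i$ has stabilizer $\prod GL(V_i)$. This group acts on $\lambda(F)$ by $\prod\det^{\chi(G_i)}$ and on $\eta$ by $\prod\det^{\deg G_i}$. Since $\chi(G_i)=\tau\deg G_i$, a multiple of $\lambda(F)-\tau\eta$ descends to $M^0$ by Kempf's descent lemma. The claim on $K_{M^\pm}$ now follows from \eqref{can}.

On the other hand, no nonzero power of $\eta$ descends near a strictly semistable point. If $p_+$ or $p_-$ were an isomorphism near such a point, then $\eta$ would descend there, because $\fM^\alpha$ is normal and $M^\pm$ has complement of codimension at least two in it. By Zariski's main theorem, the exceptional loci are the flipping loci.

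Finally, for sufficiently divisible $k$, the space $M^\pm$ is the blow-up of the rank one sheaf $q_*\eta^{\pm k}$. Let $\mathfrak a\subset\cO_{M^0}$ be the image of $q_*\eta^k\otimes q_*\eta^{-k}$. It is the unit ideal on the stable locus. It vanishes at the strictly semistable points, where the stabilizer acts nontrivially on $\eta^k$. The blow-up of the product $\mathfrak a$ is the closure of the graph, and it is also the blow-up of $\mathfrak a\cO_{M^\pm}$.
\end{proof}

\section{Singularities for Small $\alpha$}
In this section we prove Theorem \ref{main2}(1). For a sheaf on $\PP^2_R$ killed by a power of $t$, the Euler characteristic and the degree are defined using lengths over $R$.

\subsection{An Inequality for Degenerations of Plane Curves}
Let $R_0$ be a valuation ring over $P$ with ramification index $e_0$, and let $C$ be the corresponding plane curve over $R_0$. Assume that there is a birational morphism $\rho:\cC\to C$ from a regular projective model whose special fiber is reduced and nodal. By semistable reduction, this holds after a finite extension. Put
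\[
\beta=[\Omega_{R_0}\otimes\lambda(\cO_\cC):\omega_P\otimes\lambda(\cO_C)],\qquad
\gamma=\deg(\rho_*\cO_\cC/\cO_C).
\]

\begin{lemm}\label{four}
We have $\beta>4\gamma$. If $\gamma>0$, then $\beta\ge4\gamma+e_0$. If $\gamma=0$, the special fiber of $C$ is reduced.
\end{lemm}
\begin{proof}
Choose general affine coordinates $x,y$ over $\CC$. The equation $f(x,y)$ of $C$ is then monic of degree $d$ in $y$, and the projection $x:\cC\to\PP^1_{R_0}$ is finite \'etale near $x=0$ and $x=1$. After an unramified extension, the fiber over $x=j$ consists of $d$ disjoint sections, for $j=0,1$. Let $y_{j1},\dots,y_{jd}\in R_0$ be their $y$-coordinates. The degree $\gamma$ is the colength of $R_0[y]/f(j,y)$ in $R_0^d$, so
\begin{equation}\label{vand}
\gamma=\val\prod_{i<i'}(y_{ji}-y_{ji'})\qquad(j=0,1).
\end{equation}
This proves the last assertion.

Let $H$ be the affine space of $d\times d$ matrices $X(x)=(1-x)X_0+xX_1$, and map it to $P$ by $\det(y-X(x))$. The cokernel of $y-X:\cO(-2)^d\to\cO(-1)^d$ is a pure sheaf without cohomology. This makes $H$ a $GL_d$-bundle over the stack of such sheaves whose support avoids the center of projection (compare \cite{Be}).

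By Proposition \ref{yuan}, the cokernel is a line bundle on an integral curve outside a subset of codimension two in $H$. There $H$ is a $PGL_d$-bundle over an open subset of the relative $\Pic^{g-1}$. The invariant volume forms on $PGL_d$ and on the Jacobians identify $\omega_H$ with the pull-back of $\omega_P\otimes\lambda(\cO_C)$. This identification extends to all of $H$.

We now make the same construction on $\cC$. Its geometric special fiber carries a line bundle without cohomology, namely $\cO(p_1+\dots+p_g-p)$, where the $p_i$ are smooth points imposing independent conditions on $H^0(\omega)$ and $p$ is another smooth point. Let $J$ be an \'etale chart of $\Pic^{g-1}(\cC/R_0)$ at this point, carrying a Poincar\'e bundle $\cL$ without cohomology. The complex $Rx_*\cL$ on $\PP^1_J$ has no cohomology along $\PP^1$. So it equals $E\boxtimes\cO(-1)$, where $E=R\Gamma(\cL(1))=H^0(\cL(1)|_{x=0})$ is locally free of rank $d$.

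Let $Y\to J$ be the bundle of projective frames of $E$. Multiplication by $y$ defines a morphism $Y\to H$, which is generically finite and dominant. The scheme $Y$ is smooth over $R_0$, and $\omega_{Y/R_0}$ is the pull-back of $\lambda(\cO_\cC)$. Over the fraction field, this agrees with the identification made on $H$. Therefore the local ring $R'$ of $Y$ at a component of the special fiber satisfies
\[
A_H(R')=\beta.
\]

The $d$ sections over $x=j$ split $E$ into eigenlines of $X_j$, with eigenvalues $y_{ji}$. Hence $Y\to H$ lifts to the smooth variety
\[
\widetilde H=\bigl(GL_d/(\CC^*)^d\times\CC^d\bigr)^2
\]
of pairs of matrices with eigenline decompositions. The Jacobian of $\widetilde H\to H$ is $\prod_j\prod_{i\ne i'}(y_{ji}-y_{ji'})$. By \eqref{vand},
\[
\beta=4\gamma+A_{\widetilde H}(R')>4\gamma.
\]

Suppose that $\gamma>0$. For each $j$, some residue is shared by exactly $m\ge2$ of the $y_{ji}$. Over the strict henselization of $R_0\cap\CC(P)$, these are the roots of a factor of $f(j,y)$ which is congruent to some $(y-c)^m$. So their differences have valuation at least $e_0/m$. Subtracting one of these roots from the others gives $m-1$ functions of total valuation at least $e_0/2$. The functions obtained for $j=0$ and $j=1$ are part of a coordinate system on $\widetilde H$. Since $du=u\,d\log u$ and $d\log u$ has at most a logarithmic pole, we get $A_{\widetilde H}(R')\ge e_0$.
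\end{proof}

\subsection{Comparison with the Semistable Model}
\begin{theo}\label{small}
If $\alpha$ is not a wall and $0<\tau<4$, then $M=\bM^\alpha(d,\chi)$ is terminal.
\end{theo}
\begin{proof}
Let $v$ be a divisorial valuation centered in the singular locus of $M$, with ring $R_v$. By Corollary \ref{reduced}, its center does not dominate $P$. So its restriction to $\CC(P)$ is nontrivial, and hence divisorial.

Choose a valuation ring $R$ over $M$ which extends $R_v$, with ramification index $e$, and let $(s,F)$ be the corresponding family. We take $R$ so large that it dominates a ring $R_0$ as in \S4.1, and that the zeros of $s$ on the smooth generic curve are $K$-points $p_1,\dots,p_n$. We measure $\beta$ and $\gamma$ by the valuation of $R$. The ramification index of $R$ over $\CC(P)$ is at least $e$, so Lemma \ref{four} gives
\begin{equation}\label{beta}
\beta>0,\qquad\text{and}\qquad\beta\ge4\gamma+e\ \text{ if }\gamma>0.
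\end{equation}

Let $\cC'$ be the minimal resolution of $\cC\otimes R$, and denote its map to $C\otimes R$ again by $\rho$. The singularities being resolved are of type $A$. So $\omega_{\cC'/R}$, $\lambda(\cO_{\cC'})$ and $\rho_*\cO_{\cC'}$ are pulled back from the corresponding objects for $\cC$. Let $Z\subset\cC'$ be the closure of $\sum p_i$. By duality on $Z$,
\[
L:=\Omega_{R_0}\otimes\lambda(\cO_{\cC'})\otimes\lambda(\cO_{\cC'}(Z))^{-1}
=\Omega_{R_0}\otimes\det H^0(\omega_{\cC'/R}|_Z).
\]
This is a lattice in $\omega_M\otimes K$, and it is contained in $\Omega_{R_0}\otimes\bigotimes_ip_i^*\omega_{\cC/R_0}$. The sheaf $\omega_{\cC/R_0}$ consists of the relative logarithmic one-forms, and logarithmic forms pull back to logarithmic forms under $p_i:\operatorname{Spec}R\to\cC$. Hence $L\subset\Omega_R$.

Put $G=\rho_*\cO_{\cC'}(Z)\subset F\otimes K$. The sheaf $R^1\rho_*\cO_{\cC'}(Z)$ has finite length, say $l$. By \eqref{can},
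\begin{equation}\label{compare}
\begin{split}
A_M(R)\ge[L:\omega_M\otimes R]&=\beta+[\lambda(F):\lambda(\cO_{\cC'}(Z))]\\
&=\beta+\chi\Bigl(\frac F{F\cap G}\Bigr)-\chi\Bigl(\frac G{F\cap G}\Bigr)+l.
\end{split}
\end{equation}

We estimate the two Euler characteristics by the stability of $F_0=F/tF$. The $t$-adic graded pieces of $F/(F\cap G)$ are quotients of $F_0$ which kill $s$. By \eqref{quot} they have $\chi\ge0$, and $\chi\ge1$ if their degree is positive.

The sheaf $G/(F\cap G)$ embeds in $(F\otimes K)/F$, so it has a filtration whose graded pieces are subsheaves of $F_0$. At the generic points of the special fiber, $G$ equals $\rho_*\cO_{\cC'}\cdot s$, while $F\cap G$ contains $\cO_C\cdot s$. So $G/(F\cap G)$ has degree at most $\gamma$, and its Euler characteristic is at most $\tau\gamma$ by \eqref{sub}.

If $\gamma>0$, then \eqref{beta} and \eqref{compare} give $A_M(R)\ge e+(4-\tau)\gamma>e$.

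If $\gamma=0$, the support at the center of $v$ is reduced. The center is singular, so by Corollary \ref{reduced} the sheaf over the residue field of $R_v$ has a nonzero pure quotient $Q$ killing $s$. Now $G=\cO_C\cdot s$ at the generic points of the special fiber. By purity, $F/(F\cap G)$ surjects onto $Q\otimes_{R_v}R$. Hence its first $e$ graded pieces have positive degree, and \eqref{compare} gives $A_M(R)\ge\beta+e>e$.
\end{proof}

\section{Singularities of the Relative Hilbert Scheme}
\begin{theo}\label{large}
The variety $\bB(d,n)$ is canonical if and only if $n<3d$. It is terminal if $n\le3d-3$, and it is not log canonical if $n>3d$.
\end{theo}

We first translate canonicity into an integral on $\Hilb^n(\PP^2)$. For a subspace $V\subset H^0(\cO(d))$ of dimension greater than $n$, let $J_V$ be the ideal of maximal minors of the evaluation map $\phi:V\to H^0(\cO_Z(d))$. For the complete linear system we write $J_d$. This is the zeroth Fitting ideal of the sheaf with fibers $H^1(I_Z(d))$.

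Let $|J|^2$ be the sum of the squared absolute values of local generators of an ideal $J$. We call $J$ \emph{integrable} at a point if $|J|^{-2}$ is locally integrable there, that is, if its multiplier ideal is trivial there.

Over the open set where $\phi$ is surjective, the space $\{(Z,f):\phi(f)=0\}$ carries the residue of the ambient volume form. Call its squared absolute value the \emph{residue measure}. On $\ker\phi$ it is Lebesgue measure divided by $\det(\phi\phi^*)=|J_V|^2$. So for a small open set $\Omega\subset\Hilb^n(\PP^2)$,
\begin{equation}\label{coarea}
\operatorname{vol}\{(Z,f):Z\in\Omega,\ \phi(f)=0,\ 1\le\|f\|\le2\}\asymp\int_\Omega|J_V|^{-2}.
\end{equation}
For the complete linear system, the residue generates the canonical bundle of a $\CC^*$-bundle over $\bB(d,n)$. A meromorphic top form on a resolution is regular exactly when it is locally square integrable. Hence $\bB(d,n)$ is canonical if $J_d$ is integrable everywhere.

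\subsection{An Estimate in One Variable}
All integrals below use Lebesgue measure. Let $\Delta$ denote the Vandermonde determinant. Fix a large radius $B$ and an integer $m\ge2$. For a polynomial $D$ of degree at most $m$, put
\[
H_k(D)=\int_{|x_i|\le B}\frac{|\Delta(x_1,\dots,x_k)|^2}{\prod_i|D(x_i)|}\,dx,
\qquad \delta(D)=\bigl|\disc(D/\|D\|)\bigr|.
\]
Here $\disc$ is the discriminant of binary forms of degree $m$.

\begin{lemm}\label{cauchy}
We have $H_k(D)\lesssim\|D\|^{-k}\delta(D)^{-1/3}$. The function $\delta^{-1}$ is integrable on the unit sphere.
\end{lemm}
\begin{proof}
The squared absolute value of the Jacobian of the root map $(\PP^1)^m\to\PP^m$ is comparable to $\delta$. This gives the second assertion.

For the first, we may assume that $\|D\|=1$ and $\delta(D)\ne0$. Let $r=(r_j)$ be the list of roots with $|r_j|\le2B$. Then $|D(x)|\gtrsim\prod_j|x-r_j|$ for $|x|\le B$, and $\delta(D)\lesssim|\Delta(r)|^2$.

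Split $r$ at random into two lists $r'$ and $r''$. Two given roots fall in the same list with probability $1/2$. Averaging logarithms, we find a splitting with $|\Delta(r')\Delta(r'')|\ge|\Delta(r)|^{1/2}$. Cauchy's determinant formula gives
\[
\frac{|\Delta(x)\Delta(r')|}{\prod_{i,j}|x_i-r'_j|}\lesssim\prod_i\frac1{\operatorname{dist}(x_i,r')},
\]
where the distance is truncated at $1$. If the lists $x$ and $r'$ have different lengths, one first pads the shorter one with fixed distant points. The same bound holds for $r''$. Multiplying the two bounds, we get
\begin{align*}
H_k(D)&\lesssim|\Delta(r)|^{-1/2}\Bigl(\int_{|x|\le B}\frac{dx}{\operatorname{dist}(x,r')\operatorname{dist}(x,r'')}\Bigr)^k\\
&\lesssim|\Delta(r)|^{-1/2}\bigl(1+\bigl|\log|\Delta(r)|\bigr|\bigr)^k
\lesssim|\Delta(r)|^{-2/3}\lesssim\delta(D)^{-1/3}.\qedhere
\end{align*}
\end{proof}

\subsection{Reduction to Hyperelliptic Curves}
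\begin{prop}\label{integrable}
For $d\ge1$ and $n<3d$, the ideal $J_d$ is integrable everywhere.
\end{prop}
\begin{proof}
We use induction on $d$. The locus where $J_d$ is not integrable is closed and $PGL_3$-invariant. By Borel's fixed point theorem, it suffices to consider a Borel-fixed subscheme $Z$. In affine coordinates,
\[
I_Z=(x^{n_0},x^{n_1}y,\dots,x^{n_{r-1}}y^{r-1},y^r),\qquad n_0>\dots>n_{r-1}>0.
\]
Since $r(r+1)/2\le n<3d$, we have $r\le d+1$.

\smallskip
\emph{Step 1: the case $r\ge3$.} We use the basic double link of liaison theory. The scheme $Z'$ defined by $(I_Z:x)$ has length $n-r<3(d-1)$. Let $\cI'$ be the universal ideal over a small neighborhood $U$ of $Z'$. The monomial basis of $\cO_{Z'}$ remains a basis over $U$. Expressing $y^r$ in this basis gives an element $u\in\cI'$ which is monic of degree $r$ in $y$.

Put $\cI=x\cI'+(u)$. The exact sequence
\[
0\to\cO/\cI'\xrightarrow{\ x\ }\cO/\cI\to\cO/(x,u)\to0
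\]
shows that $\cI$ defines a morphism $U\to\Hilb^n(\PP^2)$ sending $Z'$ to $Z$. On $\PP^2$, with $\ell=\{x=0\}$, we have
\[
0\to\cI'(d-1)\to\cI(d)\to\cO_\ell(d-r)\to0.
\]
As $r\le d+1$, the relative $H^1$ of $\cI(d)$ is a quotient of that of $\cI'(d-1)$. So the pull-back of $J_d$ contains $J_{d-1}$, and it is integrable by induction. For a morphism of smooth varieties, the multiplier ideal of a nonzero pull-back is contained in the pull-back of the multiplier ideal \cite[Example 9.5.8]{La}. Hence $J_d$ is integrable at $Z$.

\smallskip
\emph{Step 2: the case $r\le2$.} Put $n_1=0$ if $r=1$. If $n_0\le d+1$, then $\cO_Z$ is spanned by monomials of degree at most $d$, and $J_d$ is the unit ideal at $Z$. So assume $n_0\ge d+2$, which forces $d\ge2$. Consider the $3d$-dimensional space
\[
V=\{f=h(x)y^2+a(x)y+b(x):\deg h\le d-2,\ \deg a\le d-1,\ \deg b\le d\},
\]
and put $D=a^2-4hb$, a polynomial of degree at most $m=2d-2$.

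Since $J_V\subset J_d$, it is enough to show that $J_V$ is integrable at $Z$. By \eqref{coarea} and compactness, we must show that the residue measure is finite near $(Z,f_0)$ for each nonzero $f_0\in V\cap I_Z$. Note that $b_0=0$, because $n_0>d$.

A general $f\in V$ is irreducible, and $n<3d$ general points of its curve impose independent conditions on $V$. So, up to a null set, we are integrating over tuples $(f,p_1,\dots,p_n)$ of distinct points $p_i=(x_i,y_i)$ with $f(p_i)=0$ and $f_y(p_i)\neq0$.

The form $\bigwedge dx_i\wedge dy_i$ generates the canonical bundle of $\Hilb^n(\CC^2)$. The equations of the incidence variety are the coordinates of $f$ in the monomial basis of $\cO_Z$. Let $\Delta_Z(p)$ be the determinant of the values of these monomials at the $p_i$. The residue is then
\[
\pm\,\Delta_Z(p)\;df\wedge\bigwedge_i\frac{dx_i}{f_y(p_i)},
\]
where $df$ is the volume form of $V$.

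We have $f_y(p_i)^2=D(x_i)$, the $y_i$ are bounded, and each $x_i$ allows at most two values of $y_i$. Laplace expansion gives $|\Delta_Z(p)|\lesssim\sum_{|S|=n_0}|\Delta(x_S)\Delta(x_{S^c})|$. By Lemma \ref{cauchy}, the volume is at most a constant times
\begin{equation}\label{int}
\int_{f\text{ near }f_0}H_{n_0}(D)H_{n_1}(D)\,df\lesssim\int_{f\text{ near }f_0}\|D\|^{-n}\delta(D)^{-2/3}\,df.
\end{equation}

\smallskip
\emph{Step 3: convergence of \eqref{int}.} We use Mumford's coordinates for divisors on $u^2=D(x)$ \cite{Mu}.

If $a_0=0$, then $h_0\ne0$, and we put $(q,q',k)=(h,b,d-2)$. If $a_0\neq0$, a substitution $y\mapsto y+c$ preserves $D$ and makes $b_0\ne0$, and we put $(q,q',k)=(b,h,d)$. Regard $h,a,b$ as binary forms. A linear change of their variables alters the last integrand in \eqref{int} by a bounded factor, so we may assume that $q_0$ has degree exactly $k$.

Near $f_0$, write $q=c\prod_{i=1}^k(x-\zeta_i)$, with $|c|\asymp1$ and the $\zeta_i$ bounded. Let $w$ be the quotient of $a$ on division by $\prod(x-\zeta_i)$, and put $u_i=a(\zeta_i)$, so that $u_i^2=D(\zeta_i)$. Up to constants and powers of $c$, we have $dq=\Delta(\zeta)\,dc\,d\zeta$. For fixed $q$ we have $da=dw\,du/\Delta(\zeta)$. For fixed $q$ and $w$, the relation $D=a^2-4qq'$ gives $dD=(\prod u_i)\,du\,dq'/\Delta(\zeta)$. Thus, up to the same kind of factor,
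\[
df=\frac{\Delta(\zeta)}{\prod u_i}\;dc\,d\zeta\,dw\,dD.
\]
The values of $c,\zeta,w,D$ determine $f$ up to the signs of the $u_i$. So the image of the measure $df$ under $f\mapsto D$ is at most a constant times $H_k(D)\,dD$. By Lemma \ref{cauchy}, \eqref{int} is at most a constant times
\[
\int_{D\text{ near }D_0}\|D\|^{-n-k}\delta(D)^{-1}\,dD.
\]
In the case $k=d$ we have $D_0\ne0$, and the integral converges by Lemma \ref{cauchy}. In the case $k=d-2$, it converges provided that $n+d-2$ is less than the real dimension $4d-2$ of the space of polynomials $D$. This is the hypothesis $n<3d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Proposition \ref{integrable} shows that $\bB(d,n)$ is canonical for $n<3d$.

Let $n\le3d-3$, and let $v$ be a divisorial valuation centered in the singular locus, with log discrepancy $A(v)$. By Corollary \ref{reduced}, the special curve is non-reduced. Take its equation $f$ monic in $y$. Adjoin two variables $x_1,x_2$ with the Gauss valuation. In a finite extension $R$, of ramification index $e$, choose a root $y_j$ of $f(x_j,y)$ whose residue is a multiple root. As at the end of Lemma \ref{four}, the points $p_j=(x_j,y_j)$ satisfy $\val f_y(p_j)\ge e/2$.

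Adding $p_1$ and $p_2$ to the subscheme makes $R$ a valuation ring over $\bB(d,n+2)$. On the special fiber, the new points are disjoint from each other and from the old ones. So the generator of the canonical bundle acquires the factors $dx_j/f_y(p_j)$. Since $\bB(d,n+2)$ is canonical,
\[
0<A_{\bB(d,n+2)}(R)=eA(v)-\val f_y(p_1)-\val f_y(p_2)\le e(A(v)-1).
\]
Hence $\bB(d,n)$ is terminal.

Now let $n\ge3d$. Work in $\Hilb^n(\PP^2)\times P$, near $n$ distinct points of the line $y=0$ and a curve containing this line twice. Shear the coordinate $y$ so that the line through the first two points remains $y=0$, and write
\[
f=y^2h(x,y)+y\,a(x)+b(x).
\]
The functions $y_3,\dots,y_n$, the $d$ coefficients of $a$ and the $d+1$ coefficients of $b$ are part of a local coordinate system. Give them the weights $1$, $1$ and $2$ respectively. The weights add up to $n+3d$, and each of the $n$ equations $f(p_i)=0$ has order at least $2$. So this monomial valuation has log discrepancy at most $3d-n$ for the pair $(\Hilb^n(\PP^2)\times P,\ n\cdot\bB(d,n))$.

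By inversion of adjunction \cite{EM}, a normal local complete intersection $X$ of codimension $n$ in a smooth variety $Y$ has the same minimal log discrepancy as $(Y,nX)$ along every proper closed subset of $X$. Hence $\bB(d,n)$ is not canonical, and it is not log canonical if $n>3d$.
\end{proof}

\begin{rema}
If $d+2$ of the points lie on the double line, the differentials of their equations involve only the $d+1$ coefficients of $b$, and so they are dependent. Thus $\bB(d,n)$ is singular for $n\ge d+2$ (compare \cite[Remark 2.4]{CC}). In particular, $\bM^\infty(d,1)$ is singular for $d\ge6$.
\end{rema}

\section{The Forgetful Morphism and the Brill-Noether Locus}
The space $\bM(d,1)$ is smooth and irreducible of dimension $d^2+1$, and it carries a universal sheaf \cite{LP2}. The dual $F\mapsto\mathcal{E}xt^1(F,\cO(-3))$ identifies it with $\bM(d,-1)$ \cite{Ma}. For $\chi=\pm1$, a $0^+$-stable pair is a stable sheaf with a nonzero section.

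\subsection{The Blow-up}
For $d=4$, the description of $\xi$ as a blow-up is due to Choi and Chung \cite[\S4]{CC}, who also related the Brill-Noether locus to pairs with $\chi=-1$.

\begin{theo}\label{forget}
Let $d\ge4$. The reduced locus $W=\{h^0\ge2\}\subset\bM(d,1)$ is irreducible and normal of codimension two, it has rational singularities, and it is a birational image of $\bM^{0^+}(d,-1)$. The morphism $\xi$ is the blow-up of $W$. Its exceptional divisor $E$ is integral, and $K_{\bM^{0^+}(d,1)}=\xi^*K_{\bM(d,1)}+E$.
\end{theo}
\begin{proof}
Let $\phi:K^0\to K^1$ be a complex of vector bundles of ranks $k+1$ and $k$ which computes $R\Gamma(F)$. For the moment, give $W$ the scheme structure defined by the maximal minors of $\phi$. By base change and Serre duality,
\[
\bM^{0^+}(d,1)=\operatorname{Proj}\operatorname{Sym}(\operatorname{coker}\phi^\vee),\qquad
\bM^{0^+}(d,-1)=\operatorname{Proj}\operatorname{Sym}(\operatorname{coker}\phi).
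\]
The second space is irreducible and normal of dimension $d^2-1$, by Theorem \ref{normal}. It maps onto $W$ by a morphism $\xi'$ with fiber $\PP^{j-1}$ over $W_j=\{h^1=j\}$, and $\xi'$ is an isomorphism over the open set $W_1$. This open set is nonempty, since a general effective divisor of degree $g-2$ on a smooth curve has $h^0=1$.

Hence $W$ is irreducible of codimension two, and $\dim W_j\le d^2-1-j$ for $j\ge2$. By the Hilbert-Burch theorem, $W$ is Cohen-Macaulay and $\operatorname{coker}\phi^\vee$ is a twist of $I_W$. As $W_1$ is normal and its complement has codimension at least two, $W$ is normal, and in particular reduced.

The blow-up of $W$ is a closed subscheme of $\operatorname{Proj}\operatorname{Sym}I_W=\bM^{0^+}(d,1)$ of the same dimension. The latter is integral by Theorem \ref{normal}, so the two are equal. For $j\ge2$ we have $\dim\xi^{-1}(W_j)\le d^2-1$, so this set contains no component of the Cartier divisor $E$. Over $W_1$ the divisor $E$ is a $\PP^1$-bundle. Being Cohen-Macaulay, $E$ is therefore integral. The formula for $K$ can be checked over the smooth locus of $W$.

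The slope $\tau$ of a wall has denominator less than $d$. So $\bM^{0^+}(d,-1)$ is separated from the chamber $0<\tau<1/d$ by at most a flop, and it is terminal by Theorem \ref{small}. It is cut out in a $\PP^{k-1}$-bundle by a regular section of $(K^0)^\vee(1)$. The term $\bigwedge^jK^0(-j)$ of the Koszul resolution has higher direct images only for $j\ge k$, and then only in degree $k-1$. Hence $R^i\xi'_*\cO=0$ for $i>0$, and $W$ has rational singularities.
\end{proof}

\subsection{The Range of Smoothness}
\begin{lemm}\label{class}
Let $G$ be a sheaf of dimension at most one, and let $u\in\Ext^1(G,\cO(-3-j))$ be nonzero. There is a curve $D$, of some degree $b\ge1$, and a quotient $G_u$ of $G$ which has finite colength in $\omega_D(-j)$. In particular,
\[
\chi(G_u)\le b(b-3-2j)/2.
\]
A subsheaf of $G$ maps to zero in $G_u$ if and only if $u$ restricts to zero on it.
\end{lemm}
\begin{proof}
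The class $u$ is a section of the pure sheaf $\mathcal{E}xt^1(G,\cO(-3-j))$, so its annihilator defines a curve $D$. For any sheaf $G'$ of dimension at most one, the sequence
\[
0\to\cO(-3-j)\to\cO(b-3-j)\to\omega_D(-j)\to0
\]
identifies $\Hom(G',\omega_D(-j))$ with the subspace of $\Ext^1(G',\cO(-3-j))$ killed by the equation of $D$. Let $G_u$ be the image of the map corresponding to $u$. It has finite colength, since no proper factor of the equation kills $u$.
\end{proof}

\begin{theo}\label{twelve}
The variety $\bM^{0^+}(d,1)$ is smooth if and only if $d\le12$.
\end{theo}
\begin{proof}
A pure sheaf $F$ with $\chi=1$ is stable exactly when its proper subsheaves have $\chi\le0$. Its nonzero quotients then have $\chi\ge1$. By Proposition \ref{def}, Theorem \ref{normal} and Serre duality, the point $(s,F)$ is singular exactly when some nonzero $u\in\Ext^1(F,\cO(-3))$ satisfies $s_*u=0$ in $\Ext^1(F,F(-3))$.

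Let $d\ge13$. Take smooth curves $A$ and $D$ of degrees $3$ and $b=d-3$ meeting transversally. As $\chi(\omega_D(-3))=b(b-9)/2\ge1$, there is a subsheaf $G\subset\omega_D(-3)$ with $\chi(G)=1$. The space $\Ext^1(G,\cO_A)$ has dimension $3b$, so we can choose a nonsplit extension
\[
0\to\cO_A\to F\to G\to0.
\]
The nonzero proper saturated subsheaves of $F$ are $\cO_A$ and a proper subsheaf of $G$. So $F$ is stable. Let $s$ generate $\cO_A$, and let $f_A$ be the equation of $A$. The map $F\to\omega_D(-3)$ gives a class $u'\in\Ext^1(F,\cO(-6))$. Then $u=f_Au'$ is nonzero, and $s_*u=(f_As)_*u'=0$. So $(s,F)$ is singular.

Now let $d\le12$, and suppose that such a class $u$ exists. Let $s$ generate $\cO_A$, where $A$ has degree $a$, and put $b=\deg F_u$. From $\chi(F_u)\ge1$ we get $b\ge4$. As a functional on $H^1(F)$, the class $u$ kills the image of $s^*$. This image contains that of $H^1(\cO_A)$, as in Corollary \ref{reduced}. So $\cO_A$ maps to zero in $F_u$. In particular $\chi(\cO_A)\le0$, that is, $a\ge3$.

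Let $0\to\cO(-3)\to\mathcal E\to F\to0$ be the extension $u$. Since $s_*u=0$, the section extends to a map $\mathcal E\to F(-3)$. This induces a map $F\to(F/\cO_A)(-3)$. Let $F'$ be its kernel and $Q$ its image, and put $k=\deg Q\le d-a\le9$. The restriction $u|_{F'}$ vanishes in $\Ext^1(F',\cO_A(-3))$. Hence
\[
u|_{F'}=f_Au'\quad\text{for some }u'\in\Ext^1(F',\cO(-3-a)).
\]

The composite $Q(3)\subset F/\cO_A\to F_u$ is zero. Otherwise $\Ext^1(Q,\cO(-6))\ne0$, and Lemma \ref{class} would give a nonzero quotient of $F$ of degree at most $9$ with $\chi\le0$. So the preimage of $Q(3)$ in $F$ lies in the kernel of $F\to F_u$. Its degree and Euler characteristic give
\begin{equation}\label{num}
a+k\le d-b\le8,\qquad\chi(Q)+3k\le a(a-3)/2.
\end{equation}

If $u'=0$, then $F_u$ is a quotient of $Q$. Then $k\ge4$ and $a\le4$, and \eqref{num} gives $\chi(Q)<0$, which is impossible. So $u'\neq0$.

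Let $c=\deg F'_{u'}$, and let $F''$ be the kernel of $F'\to F'_{u'}$. The class $u$ vanishes on $F''$, so $c+k\ge b\ge4$. Thus $a-4\le c\le12$. The inequality $\chi(F/F'')\ge1$, Lemma \ref{class} and \eqref{num} give
\begin{equation}\label{num2}
c(2a+3-c)\le2\chi(Q)-2\le a(a-3)-2.
\end{equation}
For $5\le a\le8$, this fails at $c=a-4$ and at $c=12$. By concavity it fails for all $c$ in between.

So $a$ is $3$ or $4$, and \eqref{num2} forces $c\ge10$. By \eqref{num}, the sheaf $Q$ has finite length at most $2$. Then $F'\cap\cO_A$ has colength at most $2$ in $\cO_A$, and so $H^1((F'\cap\cO_A)(a))=0$. By Serre duality, $u'$ vanishes on this subsheaf, which therefore lies in $F''$. This gives $d\ge a+c\ge13$, a contradiction.
\end{proof}

\end{document}
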